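# JUMPING COEFFICIENTS AND BERNSTEIN–SATO ROOTS BY TRUNCATION

Claude

*Autonomous unpublished manuscript*

## Introduction

The aim of this note is to prove, using only real calculus, the theorem of Ein, Lazarsfeld, Smith and Varolin [8] that the small jumping coefficients of a hypersurface give roots of its Bernstein–Sato polynomial. We apply the functional equation to a function which vanishes near the hypersurface, integrate by parts once, and compare two rates of growth. Distributions, complex powers and analytic continuation are not needed. Neither is the coherence of multiplier ideals or the discreteness of their jumps.

To be more specific, let $f$ be a non-zero polynomial on $\mathbf C^d$, or a non-zero holomorphic germ at a point $x$. The multiplier ideal $\mathcal J(c\cdot f)_x$ consists of the holomorphic germs $g$ for which $|g|^2/|f|^{2c}$ is integrable near $x$. These ideals shrink as $c$ grows, and $\xi>0$ is a *jumping coefficient* of $f$ at $x$ if
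$$\mathcal J(c\cdot f)_x\ \ne\ \mathcal J(\xi\cdot f)_x\qquad\text{for all } 0\le c<\xi .$$
Write $b_f(s)$ for the Bernstein–Sato polynomial of $f$. The result in question is [8, Theorem B], which we state together with its local analytic form.

**Theorem A.** *If $\xi\in(0,1]$ is a jumping coefficient of $f$ at a point $x$, then $b_f(-\xi)=0$.*

For isolated singularities this follows from work of Varchenko, Loeser and Vaquié, and for the log-canonical threshold it is due to Yano, Lichtin and Kollár (see [8, §2]). The proof in [8] adapts an argument of Kollár [10, §10], which goes back to Bernstein [3]. It treats $|g|^2|f|^{2s}$ as a distribution and lets $s$ tend to $-\xi$. This is the simplest earlier proof that we know; see [2] and [7] for later versions, and [6] for the viewpoint of zeta functions. Budur and Saito [5] gave a different proof, through the $V$-filtration and mixed Hodge modules.

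Here the exponent $\xi$ stays fixed. Consider a measure $|g|^2|f|^{-2\xi}$ of infinite mass near $x$, and let $A_k$ be the mass of the region $|f|^2\ge 2^{-k}$. The functional equation bounds the mass of this region by that of the next shell:
$$|b_f(-\xi)|^2\,A_k\ \le\ M+C\,(A_{k+1}-A_k).$$
So if $b_f(-\xi)\neq0$, then $A_k$ grows exponentially at a definite rate. Lowering $\xi$ slightly cannot then make the mass finite, and hence $\xi$ is not a jump.

The same estimate applies to ideals. It gives an elementary proof of the following extension of Theorem A, which Budur, Mustaţă and Saito [4, Theorem 2] obtained using mixed Hodge modules.

**Theorem B.** *Let $\mathfrak a$ be a non-zero ideal on a smooth affine complex variety. If $\xi<1+\operatorname{lct}(\mathfrak a;x)$ is a jumping coefficient of $\mathfrak a$ at $x$, then $b_{\mathfrak a}(-\xi)=0$.*

Section 1 puts the functional equation in the form we need, and Theorem A is proved in §2. The extension to ideals occupies §3.

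## 1. The Functional Equation

This section shows that the powers in the Bernstein–Sato equation can be replaced by arbitrary smooth functions.

By definition, $b=b_f$ is the monic polynomial of least degree for which there is an identity
$$P(s)f^{s+1}=b(s)f^s, \tag{1}$$
where $P(s)$ is a polynomial in $s$ whose coefficients are algebraic differential operators, or holomorphic ones in the case of a germ (see [3], [9]). We use (1) only for $s=n\in\mathbf N=\{0,1,2,\dots\}$, where it is an equality of holomorphic functions on a fixed ball $U$ about $x$.

Put $F=|f|^2$. Let $\bar P(s)$ and $\bar b(s)$ be the complex conjugates of $P(s)$ and $b(s)$, with $s$ treated as real, and write
$$B(s)=b(s)\bar b(s),\qquad P(s)\bar P(s)=\sum_j s^jQ_j .$$
The operator $P(n)$ commutes with multiplication by antiholomorphic functions, and $\bar P(n)$ with multiplication by holomorphic ones. So the product of (1) with its conjugate reads
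$$B(n)F^n=\sum_j Q_j\big(F\cdot n^jF^n\big)\qquad(n\in\mathbf N). \tag{2}$$
Let $\theta=r\frac{d}{dr}$ be the Euler operator in one real variable.

**Lemma 1.1.** *For every smooth function $u$ on $\mathbf R$, one has on $U$ the equality*
$$\big(B(\theta)u\big)(F)=\sum_jQ_j\Big(F\cdot(\theta^ju)(F)\Big). \tag{3}$$

*Proof.* For $u=r^n$ this is (2), so by linearity it holds for all polynomials $u$. By the chain rule, the value of either side at a point $y\in U$ depends only on finitely many derivatives of $u$ at $F(y)$. We may therefore replace $u$ by a Taylor polynomial at $F(y)$ of sufficiently high degree. □

**Remark 1.2** (The algebraic definition). Multiplier ideals can also be defined as $\mu_*\mathcal O_{X'}(K_{X'/X}-[c\,\mu^*\operatorname{div}f])$, where $\mu:X'\to X$ is a log resolution. By the change of variables formula, the associated analytic sheaf has the stalks described in the Introduction. The same holds for an ideal $(f_1,\dots,f_p)$, with $\sum|f_i|^2$ in place of $|f|^2$ [11, §9.3.D]. Since the analytic local ring is faithfully flat over the algebraic one, the two definitions give the same jumping coefficients. Like the proof in [8], ours works with the analytic definition. □

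## 2. Jumping Coefficients as Roots

We keep the notation of §1, and prove Theorem A in the following form.

**Theorem 2.1.** *There is a constant $C$, depending only on the polynomial $b$, such that if $0\le c<\xi\le1$ and $\mathcal J(c\cdot f)_x\ne\mathcal J(\xi\cdot f)_x$, then*
$$|b(-\xi)|^2\ \le\ C\,\big(2^{\xi-c}-1\big). \tag{4}$$

When $\xi$ is a jumping coefficient, (4) holds for every $c\in[0,\xi)$. Thus $b(-\xi)=0$, which is Theorem A.

*Proof of Theorem 2.1.* Choose $g\in\mathcal J(c\cdot f)_x$ not lying in $\mathcal J(\xi\cdot f)_x$. Multiply $|g|^2$ by a non-negative smooth function which equals $1$ near $x$ and has sufficiently small compact support. This gives a test function $\phi\ge0$ on $U$ with
$$\int\phi\,F^{-c}<\infty,\qquad \int\phi\,F^{-\xi}=\infty .$$
Set
$$A_k=\int_{F\ge2^{-k}}\phi\,F^{-\xi}.$$
Then $A_k\to\infty$, since $\{F=0\}$ has measure zero. On the other hand $A_k\le 2^{k(\xi-c)}\int\phi\,F^{-c}$. The ratios $A_{k+1}/A_k$ therefore cannot eventually stay above a number larger than $2^{\xi-c}$, that is,
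$$\liminf_{k\to\infty}\ A_{k+1}/A_k\ \le\ 2^{\xi-c}. \tag{5}$$

Next fix a smooth function $\chi$ on $\mathbf R$, equal to $0$ for $r\le\frac12$ and to $1$ for $r\ge1$. Consider the truncated power
$$u_k(r)=r^{-\xi}\chi(2^kr),$$
extended by zero to $r\le 0$. Since $\theta$ commutes with dilations, for any polynomial $q$ we have
$$\big(q(\theta)u_k\big)(r)=r^{-\xi}\cdot\big(q(\theta-\xi)\chi\big)(2^kr). \tag{6}$$
The last factor equals $q(-\xi)$ for $r\ge2^{-k}$ and vanishes for $r\le2^{-k-1}$. Its absolute value is everywhere at most a constant $C_q$ independent of $k$ and of $\xi\in[0,1]$.

Now take $u=u_k$ in (3) and integrate against $\phi$. On the left, by (6), the region $F\ge2^{-k}$ contributes exactly $B(-\xi)A_k$, and the rest contributes at most $C_B(A_{k+1}-A_k)$ in absolute value. On the right all the functions are smooth, so we may integrate by parts. Writing $Q_j^*$ for the transpose of $Q_j$, we get
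$$\Big|\sum_j\int (Q_j^*\phi)\cdot F\cdot(\theta^ju_k)(F)\Big|\ \le\ \sum_jC_{s^j}\int|Q_j^*\phi|\,F^{1-\xi}\ =:\ M .$$
The number $M$ does not depend on $k$, and it is finite because $\xi\le1$. Hence
$$|b(-\xi)|^2A_k\ \le\ M+C_B\,(A_{k+1}-A_k). \tag{7}$$
Dividing by $A_k$, which tends to infinity, and using (5), we obtain (4) with $C=C_B$. □

**Example 2.2** (One variable). Take $f=t^m$, $x=0$ and $g=t^{e-1}$, with $1\le e\le m$. For $\xi>e/m$ the mass $A_k$ grows like $2^{k(\xi-e/m)}$. At $\xi=e/m$ it grows linearly, and (7) forces $b_f(-e/m)=0$. In fact $b_f(s)=\prod_{e=1}^m(s+\frac em)$. □

**Remark 2.3** (Comparison with the earlier proof). The argument of [8] is itself short, but it rests on two steps which have disappeared here.

(i). It uses the equation for $|f|^{2s}$, multiplied by $|g|^2$, at negative $s$ and across the hypersurface. Two distributions can agree off a hypersurface without being equal, so this requires justification. The usual one is to check the equation for $\operatorname{Re}s\gg0$, show that both sides are holomorphic in $s$, and continue analytically. Here Taylor polynomials suffice, and nothing singular is ever differentiated.

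(ii). It lets $c\to\xi$ inside an integral, and so needs one germ $g$ and one ball that serve for all $c<\xi$ at once. In [8] these come from the discreteness of the jumps, proved on a log resolution, and from the coherence of multiplier ideals. Here both may vary with $c$, because the constant in (4) does not depend on $\phi$.

Indeed the discreteness of the jumps in $(0,1]$ now comes out of the proof, since $b$ has only finitely many roots. □

**Remark 2.4** (Sources). Multiplying (1) by its conjugate and integrating by parts is the method of [3] and [10], and the weight $|g|^2$ is from [8]. Lemma 1.1 is a version for smooth functions of Malgrange's interpretation of $s$ as an Euler operator [12]. Deducing exponential behavior from an inequality like (7) is a familiar device in analysis, as in Widman's hole-filling technique [13]. What we believe to be new is the use of truncation and of (7) to prove Theorem A. □

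## 3. Arbitrary Ideals

This last section is devoted to Theorem B. The only additional task is to find a substitute for (2).

Let $f_1,\dots,f_p$ be non-zero generators of $\mathfrak a$, and now put $F=\sum|f_i|^2$. The multiplier ideals of $\mathfrak a$ are given by the local integrability of $|g|^2F^{-c}$, and jumping coefficients are defined as before. The threshold $\operatorname{lct}(\mathfrak a;x)$ is the supremum of the $c$ for which $F^{-c}$ is integrable near $x$.

We use multi-index notation, and for $\gamma\in\mathbf Z^p$ we write $\gamma^-$ for the vector with entries $\max(0,-\gamma_i)$. By [4, 2.10], $b=b_{\mathfrak a}$ is the monic polynomial of least degree admitting an identity
$$b(s_1+\dots+s_p)\,f^{\mathbf s}=\sum_\gamma P_\gamma(\mathbf s)\binom{\mathbf s}{\gamma^-}f^{\mathbf s+\gamma}. \tag{8}$$
Here $\gamma$ runs over finitely many vectors in $\mathbf Z^p$ with $\sum\gamma_i=1$, and the $P_\gamma(\mathbf s)$ are differential operators depending polynomially on $\mathbf s=(s_1,\dots,s_p)$. As before, let $B=b\bar b$.

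**Lemma 3.1.** *There are finitely many polynomials $q_j$, differential operators $Q_j$ with everywhere smooth coefficients, and smooth functions $w_j$ on $\{F>0\}$ with $|w_j|\le F$, such that on $\{F>0\}$*
$$B(n)F^n=\sum_jQ_j\big(w_j\cdot q_j(n)F^n\big)\qquad\text{for all }n\in\mathbf N .$$

We first explain how the Theorem follows.

*Proof of Theorem B.* Work in a coordinate ball about $x$. Given $0\le c<\xi$, choose $\phi$, $A_k$ and $u_k$ as in §2, so that (5) and (6) hold. Since $\xi-1<\operatorname{lct}(\mathfrak a;x)$, we may take the support of $\phi$ so small that $F^{1-\xi}$ is integrable on it.

Applied to Lemma 3.1, the Taylor argument of Lemma 1.1 gives
$$\big(B(\theta)u_k\big)(F)=\sum_jQ_j\Big(w_j\cdot\big(q_j(\theta)u_k\big)(F)\Big)$$
on $\{F>0\}$. The left side and the functions to which the $Q_j$ are applied vanish near $\{F=0\}$. So they extend smoothly by zero, and the identity holds on the whole ball. Integrating against $\phi$ as before yields (7), with
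$$M=\sum_jC_{q_j}\int|Q_j^*\phi|\,F^{1-\xi}<\infty .$$
The constants $C_q$ may now depend on $\xi$, but not on $k$, $c$ or $\phi$. Thus $|b(-\xi)|^2\le C_B(2^{\xi-c}-1)$ for every $c\in[0,\xi)$, and $b(-\xi)=0$. □

*Proof of Lemma 3.1.* Put $\mathbf s=\nu\in\mathbf N^p$ in (8), and multiply by the conjugate equation. This gives
$$B(|\nu|)\,|f^\nu|^2=\sum_{\gamma,\delta}R_{\gamma\delta}(\nu)\big(f^{\nu+\gamma}\bar f^{\,\nu+\delta}\big),\qquad R_{\gamma\delta}(\nu)=\binom{\nu}{\gamma^-}\binom{\nu}{\delta^-}P_\gamma(\nu)\bar P_\delta(\nu). \tag{9}$$
Note that $R_{\gamma\delta}(\nu)=0$ unless $\nu\ge\gamma^-$ and $\nu\ge\delta^-$ componentwise, so no negative exponents occur.

Expand the polynomial $R_{\gamma\delta}$ in the binomial basis:
$$R_{\gamma\delta}(\nu)=\sum_m\binom{\nu}{m}Q_{\gamma\delta m}.$$
By Newton's difference formula, $Q_{\gamma\delta m}$ is a linear combination of the $R_{\gamma\delta}(\nu)$ with $0\le\nu\le m$. So only indices $m\ge\gamma^-,\delta^-$ appear. For these put
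$$w_{\gamma\delta m}=\frac{f^{m+\gamma}\bar f^{\,m+\delta}}{F^{|m|}},\qquad q_m(s)=\frac{s(s-1)\cdots(s-|m|+1)}{m!}.$$
The numerator of $w_{\gamma\delta m}$ is a monomial of degree $2|m|+2$ in the $f_i$ and $\bar f_i$, whence $|w_{\gamma\delta m}|\le F$. The multinomial theorem gives
$$\sum_{|\nu|=n,\ \nu\ge m}\frac{n!}{\nu!}\binom{\nu}{m}f^{\nu+\gamma}\bar f^{\,\nu+\delta}=w_{\gamma\delta m}\cdot q_m(n)F^n .$$
Multiplying (9) by $n!/\nu!$ and summing over $|\nu|=n$ therefore proves the Lemma, with $j$ running over the triples $(\gamma,\delta,m)$. □

**Remark 3.2.** It is also shown in [4] that no root of $b_{\mathfrak a}$ exceeds $-\operatorname{lct}(\mathfrak a)$. We do not reprove that statement. Àlvarez Montaner [1] has carried the analytic argument of [8] over to tuples of ideals, for jumping points of norm less than $1$. □
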